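\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mv}{\operatorname{mv}}
\newcommand{\Prone}{\mathrm{Pr}_1}
\newcommand{\ef}{Ehrenfeucht-Fra\"\i{}ss\'e}

\title[Failure of positional strategies]{The least cardinality at which positional strategies fail in long \ef\ games}
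\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC two structures of cardinality $(2^{\aleph_0})^+$ which are equivalent in the \ef\ game of length $\omega_1$ and admit no $\sigma$-closed back-and-forth set. No smaller cardinality is possible. In particular, CH is equivalent to the existence of such a pair of cardinality $\aleph_2$, which answers a question of Shelah, V\"a\"an\"anen and Veli\v ckovi\'c. We also give examples for games of every regular uncountable length.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda\le\kappa$ be regular uncountable cardinals, and let $\A$ and $\B$ be structures in a common relational vocabulary. A {\em $\kappa$-back-and-forth set} is a nonempty family $\I$ of partial isomorphisms from $\A$ to $\B$, each of size $<\kappa$, such that any member of $\I$ can be extended within $\I$ to cover fewer than $\kappa$ prescribed points of both structures. The bound on the size of the maps is the convention used in the proofs of \cite{SVV}. We write $\A\simeq^p_{\kappa,\lambda}\B$ if there is such an $\I$ in which all increasing chains of length $<\lambda$ have upper bounds. When $\lambda=\aleph_1$ we call $\I$ {\em $\sigma$-closed}. The relation $\simeq^p_{\kappa,\kappa}$, studied by Dickmann \cite{D} and Kueker \cite{K}, isolates what is needed to build an isomorphism in $\kappa$ back-and-forth steps.

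The corresponding game $\mathrm{EF}^\lambda_\kappa(\A,\B)$ has $\lambda$ rounds. In each of them $\forall$ names fewer than $\kappa$ points of the two structures, and $\exists$ must cover them by a partial isomorphism of size $<\kappa$ which extends her earlier ones. We write $\A\equiv_{\kappa,\lambda}\B$ if she has a strategy for surviving all the rounds. A witness to $\A\simeq^p_{\kappa,\lambda}\B$ gives her a {\em positional} strategy, one which consults the current map and ignores how it was reached. The basic problem is to determine when $\equiv_{\kappa,\lambda}$ implies $\simeq^p_{\kappa,\lambda}$. For $\kappa=\lambda=\aleph_1$ there are two main results, due to V\"a\"an\"anen and Veli\v ckovi\'c and to Shelah, V\"a\"an\"anen and Veli\v ckovi\'c respectively.

\begin{theorem}[\cite{VV}]\label{vv}
If $|\A|,|\B|\le 2^{\aleph_0}$ and $\A\equiv_{\aleph_1,\aleph_1}\B$, then $\A\simeq^p_{\aleph_1,\aleph_1}\B$.
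\end{theorem}

\begin{theorem}[\cite{SVV}]
It is consistent with $\mathrm{ZFC+CH}$ that $\equiv_{\aleph_1,\aleph_1}$ and $\simeq^p_{\aleph_1,\aleph_1}$ differ on structures of cardinality $\aleph_2$.
\end{theorem}

The structures in the second theorem are read off from a generic simplified morass. An analogous consistency result for complete Boolean algebras had been obtained by Jech and Shelah \cite{JS}. The following was left open in \cite[\S4]{SVV}.

\begin{question}\label{q}
Is it consistent with $\mathrm{CH}$ that $\equiv_{\aleph_1,\aleph_1}$ and $\simeq^p_{\aleph_1,\aleph_1}$ agree on structures of cardinality $\aleph_2$?
\end{question}

Our main result is that Theorem~\ref{vv} is sharp in every model of ZFC.

\begin{theorem}\label{main}
There are structures $\A$ and $\B$ of cardinality $(2^{\aleph_0})^+$, in a finite relational vocabulary, such that $\A\equiv_{\aleph_1,\aleph_1}\B$ and $\A\not\simeq^p_{\aleph_1,\aleph_1}\B$.
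\end{theorem}

Thus the answer to Question~\ref{q} is negative: the two relations differ on structures of cardinality $\aleph_2$ if and only if CH holds. The method also shows that no game of fixed length, however long, guarantees a $\sigma$-closed back-and-forth set.

\begin{theorem}\label{general}
Let $\kappa\le\mu$ be regular uncountable cardinals with $\mu^{<\kappa}=\mu$. Assume that $\kappa<\mu$ or that $\kappa$ is a successor cardinal. Then there are structures $\A$ and $\B$ of cardinality $\mu^+$, in a finite relational vocabulary, such that $\A\equiv_{\kappa,\kappa}\B$, while $\A\not\simeq^p_{\nu,\aleph_1}\B$ for every regular uncountable $\nu\le\kappa$.
\end{theorem}

\begin{corollary}\label{cor}
The relation $\simeq^p_{\kappa,\lambda}$ is strictly stronger than $\equiv_{\kappa,\lambda}$ for all regular uncountable $\lambda\le\kappa$. If $\kappa=\chi^+$ and $2^\chi$ is regular, then the least cardinality at which $\simeq^p_{\kappa,\kappa}$ and $\equiv_{\kappa,\kappa}$ differ is $(2^\chi)^+$.
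\end{corollary}

The idea of the proof is to make $\exists$ commit herself to certain finite lists, which the game reveals only gradually. We arrange that, among sufficiently many positions, one can be imitated in a continuation of another, with the lists made longer. A position therefore cannot record her commitments. When CH fails, the imitation uses strong colorings of Shelah and Rinot. Under CH we would need such a coloring for countable subsets of $\omega_2$, and their theorems do not provide one; see \cite{RZ}. We replace it by a coloring of triples which exists in ZFC.

In \S2 we introduce the families of functions that we need and explain the role of the lists. The coloring is constructed in \S3 and the families in \S4. In \S5 we convert them into structures, by the method of \cite{SVV}, and deduce the results stated above. Some questions are collected in \S6.

\section{Persistent families and finite lists}

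Throughout, $\kappa$ is regular and uncountable, $\mu=\mu^{<\kappa}$ is infinite, and $\theta=\mu^+$. Thus $\theta^{<\kappa}=\theta$. A set is {\em small} if it belongs to the ground model $V$ and has size $<\kappa$ there. In forcing extensions, $\kappa,\mu,\theta$ continue to denote the same ordinals. We write $\sqsubseteq$ for the initial segment relation, and $S^\theta_\nu$ for the set of ordinals below $\theta$ of cofinality $\nu$.

\begin{definition}
A {\em scheme} on a set $Q$ is a family $\langle x_r:r\in H\rangle$ of partial functions on $Q$, indexed by a nonempty partial order of {\em histories}, such that:
\begin{enumerate}
\item increasing chains in $H$ of length $<\kappa$ have upper bounds;
\item $r\le r'$ implies $x_r\subseteq x_{r'}$;
\item for all $r\in H$ and $z\in Q$ there is $r'\ge r$ with $z\in\dom x_{r'}$.
\end{enumerate}
Its {\em family} $\F$ consists of all small subfunctions of the $x_r$. A {\em solution}, in a forcing extension, is a function on $Q$ whose restriction to every small set belongs to $\F$.
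\end{definition}

The family of a scheme is strategically persistent in the sense of \cite{SVV}. Note that the restriction of a solution to a small set can always be decided by a condition. The next property will rule out back-and-forth sets.

\begin{definition}
A scheme with family $\F$ is {\em elusive} if, for every $\sigma$-closed forcing $\Pp$, every $n\ge1$ and all names $\dot F^0,\dots,\dot F^{n-1}$ for pairwise distinct solutions, the nonzero Boolean values
\begin{equation}\label{values}
\|\, f^l\subseteq\dot F^l\text{ for all }l<n\,\|\qquad(f^0,\dots,f^{n-1}\in\F)
\end{equation}
are not dense in the Boolean completion of $\Pp$.
\end{definition}

A {\em list scheme} is a scheme on $\theta$ whose values at $\xi$ lie in a set $V_\xi=R_\xi\times\mu^{<\omega}$, where $|R_\xi|\le\mu$. The two coordinates of $x(\xi)$ are the {\em record} and the {\em list} of $x$ at $\xi$. The latter is denoted by $L(x(\xi))$.

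\begin{definition}\label{prolong}
A list scheme is {\em prolongable} if the following holds. Let $\Pp$ be $\sigma$-closed, let $\dot x^l$ $(l<n)$ be names for solutions, and let $y^l$ $(l<n)$ be pairwise distinct functions on a finite set $v\subseteq\theta$. Suppose that for each $\delta<\theta$ we are given
\begin{enumerate}
\item a small set $a_\delta\subseteq\theta$ with $\delta\in a_\delta$, and functions $t^l_\delta$ on $a_\delta$;
\item a condition $p_\delta$ forcing $y^l\cup t^l_\delta\subseteq\dot x^l$ for all $l<n$;
\item lists $w^l_\delta(\xi)\sqsupseteq L(t^l_\delta(\xi))$ in $\mu^{<\omega}$, for $\xi\in a_\delta\setminus\delta$ and $l<n$.
\end{enumerate}
Then there are $\delta<\theta$ and $q\in\Pp$ which forces, for all $l<n$, that
$$t^l_\delta\rest\delta\subseteq\dot x^l\quad\text{and}\quad w^l_\delta(\xi)\sqsubseteq L(\dot x^l(\xi))\ \text{ for all }\xi\in a_\delta\setminus\delta.$$
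\end{definition}

The condition $q$ need not be compatible with $p_\delta$. To exploit this property, we read each list as a sequence of temporary guesses and display the first guess which has neither expired nor been refuted. The device resembles Gold's identification in the limit \cite{G}.

\begin{lemma}\label{guess}
If there is a prolongable list scheme, then there is an elusive scheme on $\theta\times\kappa$ whose family has cardinality $\theta$.
\end{lemma}

\begin{proof}
Let $\langle x_r:r\in H\rangle$ be prolongable. Since $\theta^{<\kappa}=\theta$, we can recursively choose small sets $D_\xi$, for $\xi<\theta$, such that $\max D_\xi=\xi$, $D_\eta\subseteq D_\xi$ whenever $\eta\in D_\xi$, and every small subset of $\theta$ is contained in some $D_\xi$. Put
$$Y_\xi=\{x_r\rest D_\xi: D_\xi\subseteq\dom x_r\}.$$
Then $1\le|Y_\xi|\le\mu$. Fix a surjection $\mu\to Y_\xi\times\kappa$, and use it to decode the entries of lists at $\xi$.

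We define $G_\xi(y,\epsilon)$, for $y\in Y_\xi$ and $\epsilon<\kappa$, by recursion on $\xi$. For $y,y'\in Y_\xi$ write $y\sim_\epsilon y'$ if
$$G_\eta(y\rest D_\eta,\epsilon')=G_\eta(y'\rest D_\eta,\epsilon')\quad\text{for all }\eta\in D_\xi\cap\xi\text{ and }\epsilon'\le\epsilon.$$
Decode $L(y(\xi))$ as $\langle(y_m,\epsilon_m):m<k\rangle$ and set $(y_k,\epsilon_k)=(y,\kappa)$. Let $G_\xi(y,\epsilon)=(m,y_m)$, where $m\le k$ is least such that $\epsilon<\epsilon_m$ and $y_m\sim_\epsilon y$. This $m$ is nondecreasing in $\epsilon$, and $G_\xi(y,\epsilon)=(k,y)$ for all large $\epsilon$.

Put $\hat x(\xi,\epsilon)=G_\xi(x\rest D_\xi,\epsilon)$ whenever $x\rest D_\xi\in Y_\xi$. Then $\langle\hat x_r:r\in H\rangle$ is a scheme on $\theta\times\kappa$, and its family has cardinality $\theta$.

\begin{claim}
In a $\sigma$-closed extension, every solution $F$ of the new scheme equals $\hat x$ for a solution $x$ of the list scheme.
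\end{claim}

\begin{proof}
Fix $\xi$ and write $F(\xi,\epsilon)=(m_\epsilon,z_\epsilon)$. Any countably many of these values come from a single $\hat x_r$. Hence $m_\epsilon$ is nondecreasing and bounded, and it determines $z_\epsilon$. Let $y^\xi\in Y_\xi$ be the eventual value of $z_\epsilon$.

Given $\eta\in D_\xi\cap\xi$ and $\epsilon'<\kappa$, take $\epsilon\ge\epsilon'$ with $z_\epsilon=y^\xi$. Choose $r$ such that $\hat x_r$ agrees with $F$ at $(\xi,\epsilon)$ and $(\eta,\epsilon')$. Then $y^\xi\sim_\epsilon x_r\rest D_\xi$, so
$$F(\eta,\epsilon')=G_\eta(y^\xi\rest D_\eta,\epsilon').$$
For large $\epsilon'$ this gives $y^\eta=y^\xi\rest D_\eta$. As the $D_\xi$ are cofinal among the small sets, $x=\bigcup_\xi y^\xi$ is a solution, and the displayed equation shows that $F=\hat x$.
\end{proof}

Suppose now that the values \eqref{values} are dense for some $\Pp$ and $\dot F^l$. Let $\dot x^l$ be given by the Claim. Work below a condition forcing that the $\dot x^l$ have pairwise distinct restrictions $y^l$ to a finite set $v$.

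For each $\delta$, density gives a nonzero value
$$b_\delta=\|\,f^l_\delta\subseteq\dot F^l\text{ for all }l<n\,\|$$
which decides $\dot x^0(\delta)$. Choose $a_\delta\ni\delta$ among the sets $D_\xi$, and $\epsilon_\delta<\kappa$, so that $\dom f^l_\delta\subseteq a_\delta\times\epsilon_\delta$ for all $l$. Let $p_\delta\le b_\delta$ force $\dot x^l\rest a_\delta=t^l_\delta$. Thus $f^l_\delta\subseteq\hat t^l_\delta$. Obtain $w^l_\delta(\xi)$ by appending to $L(t^l_\delta(\xi))$ a code for $(t^l_\delta\rest D_\xi,\epsilon_\delta)$.

Take $\delta$ and $q$ as in Definition~\ref{prolong}, and pass to a generic extension below $q$. We check by induction on $\xi\in a_\delta$ that $\hat x^l(\xi,\epsilon)=\hat t^l_\delta(\xi,\epsilon)$ for $\epsilon<\epsilon_\delta$. If $\xi<\delta$, then $x^l$ and $t^l_\delta$ agree on $D_\xi$. If $\xi\ge\delta$, the induction hypothesis says that $x^l\rest D_\xi\sim_\epsilon t^l_\delta\rest D_\xi$. The two computations therefore test the same guesses with the same results, and both stop at the latest at the guess $t^l_\delta\rest D_\xi$.

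It follows that $q\le b_\delta$, so $q$ forces $\dot x^0(\delta)=t^0_\delta(\delta)$. But $q$ also forces that the list of $\dot x^0$ at $\delta$ is longer than that of $t^0_\delta$, a contradiction.
\end{proof}

\section{A coloring of triples}

Recall that $\Prone(\theta,\theta,\nu,\kappa)$ asserts the existence of $c:[\theta]^2\to\nu$ with the following property. For every $i<\nu$, every family of $\theta$ pairwise disjoint subsets of $\theta$, all of the same size $<\kappa$, has members $a,b$ with $\sup a<\min b$ and $c[a\times b]=\{i\}$. We use two instances of this principle. The first extends an earlier theorem of Shelah \cite{Sh572}.

\begin{theorem}\label{pr}\leavevmode
\begin{enumerate}
\item {\rm(Rinot \cite{R})} If $\kappa<\mu$ are regular, then $\Prone(\mu^+,\mu^+,\mu^+,\kappa)$ holds.
\item {\rm(Shelah \cite[Chapter II, \S4]{Sh})} If $\mu$ is singular, then $\Prone(\mu^+,\mu^+,\cf\mu,\cf\mu)$ holds.
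\end{enumerate}
\end{theorem}

We now prepare a substitute for the case $\kappa=\mu$. It is based on a variant of Todorcevic's minimal walks \cite{T} in which the target moves as well. For the rest of this section $\mu$ is regular.

Fix clubs $C_\beta\subseteq\beta$ of order type $\cf\beta$, for limit $\beta<\theta$, and let $C_{\beta+1}=\{\beta\}$. An interval $I=[\alpha,\beta)$ with more than one point is cut by $C_\beta$ into subintervals, its {\em children}. The child containing $\xi$ is $[\alpha',\beta')$, where
$$\alpha'=\max\bigl(\{\alpha\}\cup(C_\beta\cap(\xi+1))\bigr),\qquad
\beta'=\min\bigl((C_\beta\cup\{\beta\})\setminus(\xi+1)\bigr).$$
Its {\em start} is $\alpha'$ and its {\em index} is $\otp(C_\beta\cap(\xi+1))<\mu$. Indices increase strictly from left to right. A child is either a singleton or has a smaller right endpoint than its parent, so repeated passage to children terminates.

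Fix injections $e_\xi:\xi\to\mu$. For $j<\mu$ and $\alpha\le\xi<\theta$ let
$$P_j(\xi)=\{\xi\}\cup\{\eta<\xi:e_\xi(\eta)<j\},\qquad \mv_{\alpha,j}(\xi)=\min(P_j(\xi)\setminus\alpha).$$
We call $\mv_{\alpha,j}$ a {\em move}. Let $\cl_j(b)$ be the closure of a set $b$ under $P_j$. It has size $<\mu$ if $b$ does. For $\xi\in I$ define $\phi(I,\xi)\in I$ recursively. Put $\phi(\{\xi\},\xi)=\xi$, and otherwise
$$\phi(I,\xi)=\phi(I',\mv_{\alpha',j}(\xi)),$$
where $I'$ is the child of $I$ containing $\xi$, with start $\alpha'$ and index $j$.

\begin{definition}
A {\em configuration} consists of
\begin{enumerate}
\item ordinals $\alpha^0,\dots,\alpha^{n-1}<\theta$, where $1\le n<\omega$;
\item nonempty intervals $I^l_\eta=[\alpha^l,\beta^l_\eta)$ with $\eta<\beta^l_\eta<\theta$, for $l<n$ and $\eta<\theta$;
\item a family $\C$ of nonempty subsets of $\theta$ of size $<\mu$ such that, for all $j<\mu$ and $\delta<\theta$, some $b\in\C$ satisfies $\min b\ge\delta$ and $\cl_j(b)\cap\delta\subseteq\min_l\alpha^l$.
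\end{enumerate}
An ordinal $\zeta$ is a {\em value} of the configuration if there are $\eta<\theta$ and $b\in\C$ with $b\subseteq[\max_l\alpha^l,\eta)$ such that $\phi(I^l_\eta,\xi)=\zeta$ for all $l<n$ and $\xi\in b$.
\end{definition}

\begin{lemma}\label{merge}
Any collection of fewer than $\mu$ configurations has unboundedly many common values.
\end{lemma}

\begin{proof}
Let $\eta\in S^\theta_\mu$. If $\alpha<\eta<\beta$, then $C_\beta\cap\eta$ is bounded in $\eta$, so one child of $[\alpha,\beta)$ contains a final segment of $\eta$. Hence, for large $\eta$, each interval $I^l_\eta$ of each configuration is joined by a finite chain of successive children to an interval with right endpoint $\eta$. By Fodor's lemma there are a stationary $S\subseteq S^\theta_\mu$, $\lambda_1<\theta$ and $j_1<\mu$ such that, for $\eta\in S$, all starts in these chains are below $\lambda_1$ and all indices are below $j_1$.

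For $\delta\in S^\theta_\mu\setminus\lambda_1$, choose from each configuration a set $b$ as in (3) for $j_1$ and $\delta$. Let $b^*_\delta$ be the union of the corresponding sets $\cl_{j_1}(b)\setminus\delta$. It has size $<\mu$. Suppose that $\eta\in S$ is above $b^*_\delta$ and that $\xi$ belongs to the set $b$ chosen from a given configuration. Then the computation of $\phi(I^l_\eta,\xi)$ follows the chain above, and the moving point stays in $b^*_\delta$. Indeed, each move yields a member of $\cl_{j_1}(b)$ which is at least $\alpha^l$, and hence at least $\delta$.

Fix $j_2<\mu$ such that, for stationarily many $\delta$, we have $\delta\in P_{j_2}(\xi)$ for all $\xi\in b^*_\delta$. Apply Fodor's lemma to this stationary set separately for each $j<\mu$. We obtain stationary subsets $S_j$ and a single ordinal $\lambda_2\ge\lambda_1$ such that
$$P_j(\xi)\cap\delta\subseteq\lambda_2\qquad(\delta\in S_j,\ \xi\in b^*_\delta).$$
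We may take $\lambda_2<\theta$ as large as we wish.

\begin{claim}
There are $\alpha\ge\lambda_2$ and $j\ge j_2$ such that, for unboundedly many $\beta<\theta$, there is $\eta\in S$ for which $\alpha<\beta$ are consecutive points of $C_\eta$ and $\otp(C_\eta\cap(\alpha+1))=j$.
\end{claim}

\begin{proof}
Otherwise, for each $\alpha\ge\lambda_2$ there is a bound $g(\alpha)<\theta$ on these $\beta$, valid for all $j\in[j_2,\mu)$. Let $W$ be the set of points of $S^\theta_\mu$ which are closed under $g$, and let $\eta\in S$ be a limit point of $W$. Take $\epsilon\in W\cap\eta$ so large that $C_\eta\cap\epsilon$ has order type $>j_2$ and has a point above $\lambda_2$. Since $\cf\epsilon=\mu$, this set has a largest element $\alpha$. The next point of $C_\eta$ is at least $\epsilon>g(\alpha)$, a contradiction.
\end{proof}

Take $\alpha,j$ from the Claim, then $\delta\in S_j$ above $\alpha$, and then $\beta$ above $b^*_\delta$ with a witness $\eta\in S$. At the end of its chain, each of the computations considered above passes to the child $[\alpha,\beta)$, which has index $j$. Now $\mv_{\alpha,j}(\xi)=\delta$ for every $\xi\in b^*_\delta$. Thus $\phi([\alpha,\beta),\delta)\ge\lambda_2$ is a common value.
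\end{proof}

\begin{lemma}\label{color}
If $\mu$ is a successor cardinal, there is $c_0:\theta\to\mu$ which takes every color on the set of values of every configuration.
\end{lemma}

\begin{proof}
By Lemma~\ref{merge}, the sets of values and the final segments of $\theta$ generate a proper $\mu$-complete filter. It suffices to find $\mu$ pairwise disjoint positive sets. If the filter is $\theta$-complete, an Ulam matrix on $\theta=\mu^+$ provides them. Otherwise some positive set is the disjoint union of $\mu$ null sets. This partition induces a proper $\mu$-complete ideal on $\mu$ containing the singletons, and an Ulam matrix on the successor cardinal $\mu$ provides them.
\end{proof}

\section{Prolongable schemes}

We give two constructions, according to whether $\mu$ is regular or singular. They have two ingredients in common.

Suppose that the sets $V_\xi$ have been specified. A {\em table at $\xi$} is a pair $(v,T)$, where $v\subseteq\xi$ is finite and $T$ is a finite partial function from $\prod_{\eta\in v}V_\eta$ to $\mu^{<\omega}$. Its {\em output} on a partial function $x$ is $T(x\rest v)$ if this is defined, and the empty list otherwise. There are $\mu$ tables at each $\xi$. Since $\mu^{<\kappa}=\mu$ and $\theta\le2^\mu$, the Engelking--Kar\l owicz theorem \cite{EK} gives functions $E_i$, for $i<\mu$, each assigning a table at $\xi$ to every $\xi<\theta$, such that every assignment of tables with small domain is contained in some $E_i$.

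The second ingredient produces long intervals.

\begin{lemma}\label{long}
Let $\eta_0<\theta$, and let $\dot e^l(\eta)$, for $l<n$ and $\eta_0\le\eta<\theta$, be names for members of $(\eta+1)\times\mu$. Suppose $p$ forces that, whenever $\eta<\eta'$, either $\dot e^l(\eta)=\dot e^l(\eta')$ or the second coordinate of $\dot e^l(\eta)$ is less than that of $\dot e^l(\eta')$. Then there are pairs $e^l$ such that, for unboundedly many $\eta$, some $q\le p$ forces $\dot e^l(\eta)=e^l$ for all $l<n$.
\end{lemma}

\begin{proof}
If for stationarily many $\eta$ some extension of $p$ forces all $n$ first coordinates to be below $\eta$, decide the pairs and apply Fodor's lemma. Otherwise there is a club of $\eta$ for which $p$ forces that one of the first coordinates equals $\eta$. In an extension below $p$, the natural sum of the $n$ second coordinates is then strictly increasing along this club. This is impossible, since the sums are below $\mu$ and the club has order type $\theta$.
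\end{proof}

\begin{proposition}\label{regular}
Under the hypotheses of Theorem~\ref{general}, there is a prolongable list scheme.
\end{proposition}

\begin{proof}
In {\em Case 1}, $\kappa<\mu$, let $c$ witness $\Prone(\theta,\theta,\mu,\kappa)$ and put $c(\xi,\xi)=0$. In {\em Case 2}, $\kappa=\mu$ is a successor, let $c(\zeta,\xi)=c_0(\zeta)$, with $c_0$ from Lemma~\ref{color}.

A history is a small closed set $r\subseteq\theta$ containing $0$ and its supremum. Histories are ordered by end extension. Given $\xi<\max r$, let $I_0$ be the half-open interval between consecutive points of $r$ which contains $\xi$, and give it the index $\otp(r\cap(\xi+1))$. Pass to children containing $\xi$ to obtain $I_0\supseteq\dots\supseteq I_m=\{\xi\}$. If $I_k=[\alpha_k,\beta_k)$ has index $j_k$, the {\em address} of $\xi$ is
$$s_r(\xi)=\langle(\alpha_k,j_k):k\le m\rangle.$$
The starts in an address are nondecreasing and the last one is $\xi$. For $\xi<\eta$ we have:
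\begin{enumerate}
\item[(A1)] the entries of $s_r(\eta)$ with start $\le\xi$ form an initial segment of $s_r(\xi)$;
\item[(A2)] at the first place where $s_r(\xi)$ and $s_r(\eta)$ differ, $s_r(\xi)$ has the smaller index.
\end{enumerate}

In Case 1 the record of $x_r$ at $\xi$ is $s_r(\xi)$, and we put $\zeta_k(\xi)=\alpha_k$.

In Case 2 the record is the function $s_r\rest(\xi+1)$. It is determined by the finite sequence of small sets $r\cap(\xi+1)$ and $C_{\beta_k}\cap(\xi+1)$, $k<m$, so there are at most $\mu$ possible records at $\xi$. In this case we put $\zeta_k(\xi)=\phi(I_k,\mv_{\alpha_k,j_k}(\xi))$. Equivalently, $\zeta_m(\xi)=\xi$ and
\begin{equation}\label{recursion}
\zeta_k(\xi)=\zeta_{k+1}(\mv_{\alpha_k,j_k}(\xi))\qquad(k<m).
\end{equation}

In both cases $\zeta_k(\xi)$ lies in $[\alpha_k,\xi]$ and is determined by the record at $\xi$. The sets $V_\xi$ are now specified, so we can fix the $E_i$. By recursion on $\xi<\max r$, let $L(x_r(\xi))$ be the concatenation of $N_0,\dots,N_m$, where
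\begin{equation}\label{lists}
N_k\text{ is the output of }E_{c(\zeta_k(\xi),\xi)}(\xi)\text{ on }x_r\rest\zeta_k(\xi).
\end{equation}
This defines a list scheme. Every solution satisfies (A1), (A2), \eqref{lists} and, in Case 2, \eqref{recursion}, because each instance involves finitely many values. In Case 2 the record at $\xi$ determines $x_r\rest(\xi+1)$. So a solution which agrees with $x_r$ at $\xi$ agrees with it at every $\xi'<\xi$, as one sees by restricting to $\{\xi',\xi\}$.

Let the data of Definition~\ref{prolong} be given, and write $\dot s^l$ for the address function of $\dot x^l$. For each $\delta\in S^\theta_\mu$ above $v$ we make three preparations, strengthening $p_\delta$ as needed.

First, by (A1), the part of $\dot s^l(\eta)$ with starts below $\delta$ can only get shorter as $\eta\ge\delta$ increases. Let $p_\delta$ decide its eventual value $\rho^l_\delta$ and a point from which this value is taken. Then $p_\delta$ forces that $\rho^l_\delta$ is a proper initial segment of $\dot s^l(\eta)$ for every $\eta\ge\delta$.

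Second, for $\xi\in a_\delta\setminus\delta$ we define $k^l_\delta(\xi)\le|\rho^l_\delta|$. In Case 1 it is $|\rho^l_\delta|$. In Case 2 it is the least $k$ such that the moves given by the entries $k,k+1,\dots,|\rho^l_\delta|-1$ of $\rho^l_\delta$, applied successively to $\xi$, never lead below $\delta$. Suppose that $k<k^l_\delta(\xi)$. Then $\zeta_k(\xi)<\delta$. In Case 1 this ordinal is given by $\rho^l_\delta$. In Case 2, by \eqref{recursion}, it is determined by the record at the first point below $\delta$ reached by the moves. By \eqref{lists}, $N_k$ is then determined by finitely many further values below $\delta$.

We may therefore assume that $p_\delta$ decides each $\dot x^l$ on a small set $d_\delta$, with $a_\delta\cap\delta\subseteq d_\delta\subseteq\delta$, so that the following holds. The pieces $N_k$ at $\xi\in a_\delta\setminus\delta$, for $k<k^l_\delta(\xi)$, are the same in all solutions which have these values on $d_\delta$ and whose addresses from $\delta$ on begin with $\rho^l_\delta$. The concatenation of these pieces is an initial segment of $L(t^l_\delta(\xi))$, and hence of $w^l_\delta(\xi)$. Let $\bar w^l_\delta(\xi)$ be the rest of $w^l_\delta(\xi)$. Choose $i_\delta<\mu$ such that, for all $\xi\in a_\delta\setminus\delta$, $E_{i_\delta}(\xi)$ is the table on $v$ which sends each $y^l$ to $\bar w^l_\delta(\xi)$.

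Third, by (A2), Lemma~\ref{long} applies to the entries following $\rho^l_\delta$. We obtain pairs $(\alpha^l_\delta,j^l_\delta)$ with $\alpha^l_\delta\ge\delta$ such that, for unboundedly many $\eta$, some $q\le p_\delta$ forces
\begin{equation}\label{prefix}
\rho^l_\delta{}^\frown\langle(\alpha^l_\delta,j^l_\delta)\rangle\sqsubseteq\dot s^l(\eta)\qquad\text{for all }l<n.
\end{equation}
By (A1), the same then holds of $\dot s^l(\xi)$ for all $\xi\in[\alpha^l_\delta,\eta]$.

By Fodor's lemma and $\mu^{<\kappa}=\mu$, there is a stationary $S\subseteq S^\theta_\mu$ on which $\rho^l_\delta=\rho^l$, $j^l_\delta=j^l$, $i_\delta=i$, the set $d_\delta$ and the values decided on it are all constant. It now suffices to find $\gamma<\delta$ in $S$ and $q\le p_\gamma$ forcing that, in each $\dot x^l$,
\begin{equation}\label{goal}
\zeta_k(\xi)\ge\gamma\ \text{ and }\ c(\zeta_k(\xi),\xi)=i\qquad(\xi\in a_\delta\setminus\delta,\ k=k^l_\delta(\xi)).
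\end{equation}
Indeed, $p_\gamma$ forces the required values on $d_\delta=d_\gamma$, and it forces all addresses from $\gamma$ on to begin with $\rho^l$. So the pieces before $N_k$ are the ones fixed above. Since $v\subseteq\gamma$, \eqref{goal} gives $N_k=\bar w^l_\delta(\xi)$, and the list at $\xi$ begins with $w^l_\delta(\xi)$.

\medskip

\noindent{\em Case 1.} Thin out $S$ so that the sets $\{\alpha^l_\delta:l<n\}\cup(a_\delta\setminus\delta)$ have the same size and lie one above another. By the choice of $c$, there are $\gamma<\delta$ in $S$ with $c(\alpha^l_\gamma,\xi)=i$ for all $l<n$ and $\xi\in a_\delta\setminus\delta$. Any $q\le p_\gamma$ which forces \eqref{prefix} for $\gamma$ and some $\eta$ above $a_\delta$ is as required.

\medskip

\noindent{\em Case 2.} Let $j^*<\mu$ exceed the $j^l$ and all indices in the $\rho^l$. Put
$$b_\delta=\cl_{j^*}(a_\delta\setminus\delta)\setminus\delta.$$
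Shrink $S$ so that $\cl_{j^*}(b_\delta)\subseteq b_\delta\cup\lambda$ for a fixed $\lambda<\theta$. For each $j<\mu$, Fodor's lemma gives $\lambda_j<\theta$ such that $\cl_j(b_\delta)\cap\delta\subseteq\lambda_j$ for stationarily many $\delta\in S$. Fix $\gamma\in S$ above $\lambda$ and all the $\lambda_j$.

For each $\eta<\theta$ choose $\eta'\ge\eta$ and $q_\eta\le p_\gamma$ which forces \eqref{prefix} for $\gamma$ and $\eta'$, and decides each $\dot x^l(\eta')$. There are histories $r^l$ such that $q_\eta$ forces $\dot x^l$ to agree with $x_{r^l}$ on $\eta'+1$. Let $I^l_\eta$ be the interval $I_{|\rho^l|}$ which $r^l$ assigns to $\eta'$. It has start $\alpha^l_\gamma\ge\gamma$ and index $j^l$. These intervals and the family $\{b_\delta:\delta\in S,\ \delta>\gamma\}$ form a configuration. By Lemma~\ref{color} it has a value $\zeta$ with $c_0(\zeta)=i$. Let $\eta$ and $b_\delta$ be witnesses, and put $q=q_\eta$.

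Let $\xi\in a_\delta\setminus\delta$ and $k=k^l_\delta(\xi)$, and compute $\zeta_k(\xi)$ by \eqref{recursion}. By the choice of $k$, the moves given by $\rho^l$ keep the point in $b_\delta$. So does the next move, given by $(\alpha^l_\gamma,j^l)$, because $\alpha^l_\gamma>\lambda$. Hence $\zeta_k(\xi)=\phi(I^l_\eta,\xi')=\zeta$ for some $\xi'\in b_\delta$. As $\zeta\ge\alpha^l_\gamma\ge\gamma$, this proves \eqref{goal}.
\end{proof}

For the rest of this section, $\kappa=\aleph_1$ and $\mu=2^{\aleph_0}$ is singular. Theorem~\ref{pr} now gives too few colors to name the $E_i$ directly. We shall let the histories enumerate $\mu$, and use a color to point into the enumeration. A scale will ensure that solutions really come from such histories. The next lemma combines Shelah's idea of scales with few initial segments \cite{Sh} with Bernstein's construction.

\begin{lemma}\label{scale}
There are a set $A\subseteq\mu$ of regular cardinals with no last element, a proper ideal $J$ on $A$ generated by at most $\mu$ sets, and a $<_J$-increasing sequence $\langle g_\xi:\xi<\theta\rangle$ cofinal in $(\prod A,<_J)$, such that the tree
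$$\T=\{g_\xi\rest\lambda:\xi<\theta,\ \lambda\in A\}$$
has size at most $\mu$ and acquires no new cofinal branch in any $\sigma$-closed extension.
\end{lemma}

\begin{proof}
We use the following facts of pcf theory; see \cite{Sh} or \cite{AM}. There is a set $A\subseteq\mu$ of regular cardinals with $|A|<\min A$ and $\max\pcf A=\mu^+$. For every nonempty $A'\subseteq A$, the cofinality of $\prod A'$ under the pointwise order is $\max\pcf A'$. For any such $A$, the ideal $J=J_{<\theta}[A]$ has one generator for each member of $\theta\cap\pcf A$, and $\prod A/J$ has true cofinality $\theta$.

Replace $A$ by its shortest initial segment with $\max\pcf$ equal to $\theta$. Then $A$ has no last element, and for each $\lambda\in A$ there is a cofinal $K_\lambda\subseteq\prod(A\cap\lambda)$ of size at most $\mu$. Since $\mu^{\aleph_0}=\mu$, the order type of $A$ has uncountable cofinality.

Given $g^0\in\prod A$, choose recursively $f^m_\lambda\in K_\lambda$ above $g^m\rest\lambda$, and $g^{m+1}\in\prod A$ above $g^m$ and all the $f^m_\lambda$. Then $g=\sup_m g^m$ satisfies $g\rest\lambda=\sup_m f^m_\lambda$ for all $\lambda$. The functions obtained in this way are cofinal in $\prod A$ and have at most $\mu$ proper initial segments altogether. Choose the $g_\xi$ among them.

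Call $\langle t_\sigma:\sigma\in2^{<\omega}\rangle$ a {\em Cantor system} in $\T$ if $t_{\sigma0}$ and $t_{\sigma1}$ are always incomparable extensions of $t_\sigma$. Its {\em limits} are the $2^{\aleph_0}$ functions $\bigcup_m t_{z\rest m}$, for $z\in2^\omega$. Each is defined on a proper initial segment of $A$. There are at most $2^{\aleph_0}$ Cantor systems. By a recursion of length $2^{\aleph_0}$, we can color some limits with $2^{\aleph_0}$ colors so that every system has a limit of every color. The $|A|<2^{\aleph_0}$ initial segments of a given $g_\xi$ omit a color. Passing to a cofinal subsequence, and shrinking $\T$ accordingly, we may assume that they all omit the same color. Then every Cantor system in $\T$ has a limit outside $\T$.

If a $\sigma$-closed forcing added a cofinal branch, we could build a binary tree of conditions deciding initial segments of it which form a Cantor system. Taking lower bounds would show that all the limits belong to $\T$, a contradiction.
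\end{proof}

\begin{proposition}\label{singular}
If $\kappa=\aleph_1$ and $\mu=2^{\aleph_0}$ is singular, there is a prolongable list scheme.
\end{proposition}

\begin{proof}
Fix the objects of Lemma~\ref{scale} and a well-ordered cofinal $J_0\subseteq J$ of size at most $\mu$. Since $\cf\mu>\aleph_0$, there is a witness $c$ to $\Prone(\theta,\theta,\aleph_1,\aleph_1)$. We take its colors to be the members of $\omega_1\times\omega_1$, and define it arbitrarily on the diagonal.

A history is a sequence $r=\langle(\beta_k,\tau_k):k<k^*\rangle$, where $k^*<\omega_1$, the $\beta_k\in(\mu,\theta)$ are strictly increasing, and $\tau_k<\mu$. Histories are ordered by extension. Put $\alpha_k=\sup(\{\mu\}\cup\{\beta_{k'}:k'<k\})$. Identify the arguments below $\mu$ with the members of the disjoint union $(\omega_1\times A)\sqcup\mu$. The records of $x_r$ are as follows.
\begin{enumerate}
\item At $(k,\lambda)$, where $k<k^*$, the record is $g_{\beta_k}\rest\lambda$.
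\item At $\tau$, the record is the least $k$ with $\tau_k=\tau$, if there is one.
\item At $\xi\in[\alpha_k,\beta_k)$, the record is $(r\rest k,B)$, where $B\in J_0$ is least such that $g_\xi<g_{\beta_k}$ outside $B$.
\end{enumerate}
Elsewhere $x_r$ is undefined. There are at most $\mu$ possible records at each argument. In (1) and (2) the list is empty. In (3), let $c(\alpha_k,\xi)=(k_0,o)$. If $k_0\le k$ and the set of ordinals $\{\tau_{k'}:k'<k_0\}$ has an $o$-th element $i$ in its increasing enumeration, the list is the output of $E_i(\xi)$ on $x_{r\rest k}$. Otherwise it is empty. This defines a list scheme.

\begin{claim}
In a $\sigma$-closed extension, every solution has the form $x=\bigcup_{k<\omega_1}x_{\bar r\rest k}$, where $\bar r$ is an $\omega_1$-sequence whose proper initial segments are histories.
\end{claim}

\begin{proof}
For each $k$, the records in (1) form a cofinal branch of $\T$, whose union $h_k$ must be in $V$. If the record at $\xi\ge\mu$ contains a history of length $k$, then $g_\xi<_Jh_k$. Since $h_k\in V$, the set of these $\xi$ is bounded in $\theta$. As $\theta$ still has uncountable cofinality, the histories in the records have lengths cofinal in $\omega_1$. They are pairwise comparable; let $\bar r$ be their union.

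Given an argument $z$, choose $\xi$ whose record contains $\bar r\rest k$, with $k$ larger than the countable index involved in $z$ or $x(z)$. Some $x_r$ agrees with $x$ on $\{z,\xi\}$. Then $r\rest k=\bar r\rest k$ and $x(z)=x_{\bar r\rest k}(z)$.
\end{proof}

Since $x$ is total, the $\beta_k$ of $\bar r$ are cofinal in $\theta$ and its $\tau_k$ exhaust $\mu$.

Let the data of Definition~\ref{prolong} be given, and let $\bar r^l=\langle(\beta^l_k,\tau^l_k):k<\omega_1\rangle$ name the sequence associated with $\dot x^l$. Consider $\delta\in S^\theta_{\omega_1}$ above $\mu$ and $v$. Choose $i_\delta$ such that, for $\xi\in a_\delta\setminus\delta$, $E_{i_\delta}(\xi)$ is the table on $v$ which sends each $y^l$ to $w^l_\delta(\xi)$.

In the extension, the $n$ sets $\{\tau^l_{k'}:k'<k\}$ coincide for club many $k<\omega_1$. So we may strengthen $p_\delta$ and find $k_\delta,o_\delta<\omega_1$ such that $p_\delta$ forces, for every $l$, that $i_\delta$ is the $o_\delta$-th element of $\{\tau^l_k:k<k_\delta\}$ and that $v\subseteq\dom x_{\bar r^l\rest k_\delta}$.

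For $\eta\ge\mu$ let $\dot e^l(\eta)=(\alpha^l_k,k)$, where $\eta\in[\alpha^l_k,\beta^l_k)$. Let $p_\delta$ also decide a point from which on these pairs have first coordinate $\ge\delta$ and second coordinate $\ge k_\delta$. Lemma~\ref{long} gives pairs $(\alpha^l_\delta,j^l_\delta)$, with $\alpha^l_\delta\ge\delta$ and $j^l_\delta\ge k_\delta$, which extensions of $p_\delta$ force to be the $\dot e^l(\eta)$ for arbitrarily large $\eta$.

Stabilize $i_\delta$, $k_\delta$, $o_\delta$ and the $t^l_\delta\rest\delta$ on a stationary set. As in Case 1 above, this set contains $\gamma<\delta$ such that $\alpha^l_\gamma<\delta$ and $c(\alpha^l_\gamma,\xi)=(k_\gamma,o_\gamma)$ for all $l<n$ and $\xi\in a_\delta\setminus\delta$. Let $q\le p_\gamma$ force $\dot e^l(\eta)=(\alpha^l_\gamma,j^l_\gamma)$ for all $l$, where $\eta$ is above $a_\delta$. Then $q$ forces $t^l_\delta\rest\delta=t^l_\gamma\rest\gamma\subseteq\dot x^l$. It also forces that the list of $\dot x^l$ at each $\xi\in a_\delta\setminus\delta$ is the output of $E_{i_\delta}(\xi)$ on $y^l$, which is $w^l_\delta(\xi)$.
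\end{proof}

\section{The main theorem}

It remains to pass from schemes to structures. The coding below, by affine copies of groups of finite sets, is adapted from \cite[\S3]{SVV}.

\begin{lemma}\label{structures}
Suppose there is an elusive scheme whose family has cardinality $\theta$. Then there are structures $\A$ and $\B$ of cardinality $\theta$, in a finite relational vocabulary, such that $\A\equiv_{\kappa,\kappa}\B$ and $\A\not\simeq^p_{\nu,\aleph_1}\B$ for all regular uncountable $\nu\le\kappa$.
\end{lemma}

\begin{proof}
Let $\langle x_r:r\in H\rangle$ be the scheme, on a set $Q$, and let $\F$ be its family. For small $u\subseteq Q$ let $\F_u$ be the nonempty set of members of $\F$ with domain $u$. Regard $[\F_u]^{<\omega}$ as a group under symmetric difference. For $u\subseteq u'$ let $\pi_{u,u'}:[\F_{u'}]^{<\omega}\to[\F_u]^{<\omega}$ be the homomorphism sending $\{f\}$ to $\{f\rest u\}$.

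Both structures have as universe the disjoint union of $\F$ and the {\em layers} $\{u\}\times[\F_u]^{<\omega}$. They share three relations:
\begin{enumerate}
\item a well-ordering of $\F$;
\item the set of triples $(f,(u,a),(u,a\mathbin\triangle\{f\}))$ with $f\in\F_u$;
\item the set of pairs $((u',a),(u,\pi_{u,u'}(a)))$ with $u\subseteq u'$.
\end{enumerate}
The layer of $\emptyset$ has two points. A unary predicate holds only of $(\emptyset,\emptyset)$ in $\A$, and only of the other point in $\B$.

For a history $r$, consider the map which is the identity on $\F$ and sends $(u,a)$ to $(u,a\mathbin\triangle\{x_r\rest u\})$ whenever $u\subseteq\dom x_r$. It is a partial isomorphism from $\A$ to $\B$, it is an involution, and it increases with $r$. Player $\exists$ wins $\mathrm{EF}^\kappa_\kappa(\A,\B)$ by building an increasing chain of histories and playing small parts of these maps.

Suppose that $\I$ is a $\sigma$-closed $\nu$-back-and-forth set. Force with $\I$, ordered by reverse inclusion. The union of the generic filter is an isomorphism $h:\A\to\B$. By (1) it is the identity on $\F$. By (2) it acts on the layer of $u$ as translation by some $a_u\in[\F_u]^{<\omega}$. By (3), $\pi_{u,u'}(a_{u'})=a_u$, so $|a_u|\le|a_{u'}|$ for $u\subseteq u'$. The predicate ensures that $a_\emptyset\ne\emptyset$.

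Countable unions of small sets are small, even in the extension. Hence $|a_u|$ attains a maximum $n\ge1$, say at $u^*$. For $u^*\subseteq u\subseteq u'$, restriction is a bijection from $a_{u'}$ onto $a_u$. The members of these sets therefore fit together into $n$ distinct solutions $F^l$, and for every small $u$,
$$a_u=\{F^0\rest u\}\mathbin\triangle\cdots\mathbin\triangle\{F^{n-1}\rest u\}.$$

Restrict the forcing below a condition deciding $n$. Given a condition $\psi$, let $u$ be the union of the sets whose layers meet $\dom\psi$. Then $u$ is small, so some extension of $\psi$ decides $\dot F^l\rest u=f^l$ for all $l$. In any generic extension in which $f^l\subseteq F^l$ for all $l$, the displayed formula shows that $h$ extends $\psi$. The generic filter contains a map defined on all of $\dom\psi$, and so it contains $\psi$. Thus the Boolean value \eqref{values} is nonzero and lies below $\psi$. These values are therefore dense, contrary to elusiveness.
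\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
Theorem~\ref{general} follows from Proposition~\ref{regular} and Lemmas~\ref{guess} and~\ref{structures}. For Theorem~\ref{main}, let $\kappa=\aleph_1$ and $\mu=2^{\aleph_0}$. If $\mu$ is regular, Theorem~\ref{general} applies. If $\mu$ is singular, use Proposition~\ref{singular} in place of Proposition~\ref{regular}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the first assertion, apply Theorem~\ref{general} with $\mu=(2^\kappa)^+$. For the second, it gives an example with $\mu=2^\chi$. The lower bound is the analogue of Theorem~\ref{vv}, and we include the usual splitting argument.

Suppose that $|\A|,|\B|\le2^\chi$, and fix a winning strategy for $\exists$ in $\mathrm{EF}^\kappa_\kappa(\A,\B)$. For a partial play $t$ following it, let $p_t$ be the union of her moves. If for some $t$ the maps $p_{t'}$, $t'\supseteq t$, are pairwise compatible functions, their union is an isomorphism and we are done. Otherwise, splitting $\chi$ times, we find that every $t$ has $2^\chi$ extensions with pairwise incompatible maps. Player $\forall$ has at most $2^\chi$ possible moves, so we can prolong these extensions in such a way that each move is played in one of them.

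Take these plays as the immediate successors of $t$, and take unions at limit levels. This gives a tree of plays of height $\kappa$ in which incomparable nodes have incompatible maps. Its maps form a $\kappa$-back-and-forth set closed under unions of chains of length $<\kappa$.
\end{proof}

\section{Open questions}

For $\kappa>\aleph_1$, our arguments do not determine the least cardinality of a counterexample in all cases. In particular, Lemma~\ref{color} uses that $\mu$ is a successor, and Lemma~\ref{scale} uses that $\mu$ is the continuum.

\begin{question}
Let $\kappa$ be regular and uncountable. Must $\simeq^p_{\kappa,\kappa}$ and $\equiv_{\kappa,\kappa}$ differ on structures of cardinality $(2^{<\kappa})^+$, even when $\kappa$ is inaccessible or $2^{<\kappa}$ is singular?
\end{question}

The proof of Lemma~\ref{structures} uses the bound on the size of the members of a back-and-forth set.

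\begin{question}
Does Theorem~\ref{main} remain true if $\sigma$-closed back-and-forth sets may contain uncountable partial isomorphisms?
\end{question}

\end{document}
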